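\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\na}{\nabla}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Curvature decay of Ricci expanders]
{A maximum principle proof of curvature decay for gradient expanding Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g,f)$ be a complete gradient expanding Ricci soliton with $Rc\ge 0$ and $R=O(r^{-2})$. Cao, Liu and Xie proved, by weighted integral estimates and Moser iteration, that $|Rm|=O(r^{-\alpha})$ for every $0<\alpha<2$. We give a short proof of their theorem which uses only the standard soliton identities and the maximum principle on compact sets. It also yields the bound $|Rm|=O(r^{-2}\log r)$ of Chan and Hsiao.
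\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the curvature estimate of Cao, Liu and Xie \cite{CLX} for gradient expanding Ricci solitons. Such a soliton is a connected Riemannian manifold $(M^n,g)$, $n\ge2$, together with a smooth function $f$ for which
\begin{equation}\label{soliton}
Rc+\na^2f=-\frac12 g.
\end{equation}
We write $Rm$, $Rc$ and $R$ for the Riemann, Ricci and scalar curvatures, and $r$ for the distance from a fixed point $x_0\in M$.

The problem is to deduce decay of $Rm$ from decay of $Rc$ when $Rm$ is not even known to be bounded. For shrinking solitons it was solved by Munteanu and Wang, first in dimension four \cite{MW15} and then in every dimension \cite{MW17}. For expanding solitons with $Rc\ge0$ and $R=O(r^{-2})$, Cao and Liu \cite{CaoLiu} obtained $|Rm|=O(r^{-2})$ when $n=4$, and Cao, Liu and Xie \cite{CLX} obtained $|Rm|=O(r^{-\alpha})$ for all $\alpha<2$ when $n\ge5$. The latter proof, modeled on \cite{MW17}, bounds weighted $L^p$ norms of $Rm$ for large $p$ through three coupled integral inequalities. It then passes to pointwise bounds by non-collapsing, a uniform Sobolev inequality and Moser iteration.

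More recently, Chan and Hsiao \cite{ChanHsiao} improved the rate to $r^{-2}\log r$, assuming only $|Rc|=O(r^{-2})$. They also use the integral estimate of \cite{CLX} and Moser iteration, to which they add a volume estimate and an analysis of the curvature along the level set flow of $f$.

We shall prove the main theorem of \cite{CLX} in the following quantitative form.

\begin{theorem}\label{main}
Suppose that a complete gradient expanding Ricci soliton $(M^n,g,f)$ satisfies
\[
Rc\ge0\qquad\text{and}\qquad \limsup_{r\to\infty}R\,r^2<\infty .
\]
Then there is a constant $C$, depending only on the soliton and $x_0$, such that
\begin{equation}\label{decay}
|Rm|\le\frac{C}{2-\alpha}\,(r+1)^{-\alpha}\quad\text{on }M,\quad\text{for every }0<\alpha<2.
\end{equation}
In particular, $\limsup_{r\to\infty}|Rm|\,r^\alpha<\infty$ for each such $\alpha$. Moreover, there are sequences $r_j\to\infty$ and $\alpha_j\to2$ with
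\begin{equation}\label{sequences}
|Rm|\le C(r+1)^{-\alpha_j}\quad\text{on }M\setminus B(x_0,r_j+1).
\end{equation}
\end{theorem}

The idea is to look at a point where $|Rm|$, multiplied by a cut-off function, attains its maximum $K$. There $|Rm|$ is not decreasing in the outward direction $-\na f$, and the second Bianchi identity forces $|Rm|\le4|\na^2Rc|$. On the other hand, $Rc$ solves a linear equation, so a Bernstein estimate bounds $|\na^2Rc|$, times the same cut-off function, by $CKr^{-2}$. This bound is \emph{linear} in $K$. Hence $K$ cancels, the point lies in a fixed compact set, and the curvature is bounded. The same inequality with a weight gives \eqref{decay}. No integral estimate, volume bound, Sobolev inequality or compactness theorem is involved, and the Bernstein estimate is proved in full below.

Both ingredients have antecedents. Lemma \ref{radial} is a pointwise version of a computation made under the integral sign in \cite{MW17,CLX}; that integral method goes back to Munteanu and M.-T. Wang \cite{MuMTW}. Following the curvature along $\na f$, once it is known to be bounded, is also how the logarithmic rate arises in \cite{ChanHsiao}. Lemmas \ref{bochner} and \ref{bernstein} use the method of Shi \cite{Shi}. For derivative estimates of this type on expanders see Deruelle \cite{Der}, and for the Ricci tensor along the Ricci flow see \cite[Appendix A]{DO}. The general principle that $Rc$ controls $Rm$ along the Ricci flow is found in \cite{Sesum,KMW,Chen}. What we add is the cancellation of $K$ at a maximum point, which makes a separate proof of bounded curvature unnecessary.

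\begin{remark}
At a point with $r\ge2$, the choice $\alpha=2-1/\log(r+1)$ in \eqref{decay} gives $|Rm|\le eC(r+1)^{-2}\log(r+1)$, which is the rate in \cite{ChanHsiao}. As in that paper, the sign condition on $Rc$ can be dropped; see Remark \ref{nosign}. We do not settle the question, raised in \cite{CLX}, of exactly quadratic decay for $n\ge5$.
\end{remark}

\begin{remark}
If $R=O(r^{-\alpha_0})$ with $0<\alpha_0<2$, the argument gives $|Rm|=O(r^{-\alpha_0})$; see Theorem \ref{slower}. The exponents $\alpha<\alpha_0$ were obtained in \cite[Theorem 4.2]{CLX}.
\end{remark}

\section{Preliminaries}

We compute in orthonormal frames, sum over repeated indices, and use the convention $R_{ik}=R_{ijkj}$. The symbol $S*T$ stands for a linear combination, with universal coefficients, of contractions of $S\otimes T$. The weighted Laplacian on tensors is $\Delta_f=\Delta-\na_{\na f}$.

The only facts we quote are the following classical identities. The two in \eqref{curv} are Hamilton's evolution equations for $Rc$ and $Rm$, written for a self-similar solution; see also \cite{PW}.

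\begin{lemma}[Hamilton \cite{Ha82,Ha95}]
If $(M^n,g,f)$ satisfies \eqref{soliton}, then $R+|\na f|^2+f$ is constant, and
\begin{equation}\label{curv}
\Delta_fRc=-Rc+Rm*Rc,\qquad \Delta_fRm=-Rm+Rm*Rm.
\end{equation}
\end{lemma}

Thus the function
\[
F=R+|\na f|^2+\frac n2
\]
differs from $-f$ by a constant. By \eqref{soliton} and its trace,
\begin{equation}\label{hess}
\na^2F=Rc+\frac12g,\qquad \Delta_fF=\Delta F+|\na F|^2=F.
\end{equation}
The Ricci identity applied to $\na F$ then reads
\begin{equation}\label{ricci}
R_{ijkl}\na_lF=\na_iR_{jk}-\na_jR_{ik}.
\end{equation}
The next two lemmas are also standard, and we include their short proofs.

\begin{lemma}\label{potential}
If the soliton is complete and $Rc\ge0$, then for some $C\ge1$,
\[
F\ge1,\qquad |\na F|^2\le F,\qquad C^{-1}(r+1)^2\le F\le C(r+1)^2.
\]
In particular, the sets $D(\rho)=\{F\le\rho\}$ are compact.
\end{lemma}

\begin{proof}
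The first two inequalities hold because $R\ge0$. The second says that $|\na\sqrt F|\le\frac12$, which gives the upper bound for $F$. Integrating $\na^2F\ge\frac12g$ along minimal geodesics from $x_0$ gives $F\ge\frac14r^2-|\na F|(x_0)\,r$. Together with $F\ge1$, this implies the lower bound.
\end{proof}

\begin{lemma}\label{commute}
For $U=Rm$ or $U=Rc$, and every $k\ge0$,
\[
\Delta_f\na^kU=-\Big(1+\frac k2\Big)\na^kU+\sum_{i=0}^k\na^iRm*\na^{k-i}U.
\]
\end{lemma}

\begin{proof}
For any tensor $S$, commuting derivatives gives
\begin{align*}
\Delta\na S&=\na\Delta S+Rm*\na S+\na Rm*S,\\
\na_jF\,\na_j\na_iS&=\na_i(\na_jF\,\na_jS)-\na_i\na_jF\,\na_jS+Rm(\cdot,\cdot,\cdot,\na F)*S.
\end{align*}
By \eqref{ricci}, the last term has the form $\na Rm*S$. Adding the two lines and using \eqref{hess}, we find
\[
\Delta_f\na S=\na\Delta_fS-\frac12\na S+Rm*\na S+\na Rm*S.
\]
The lemma follows from \eqref{curv} by induction on $k$.
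\end{proof}

\section{The Pointwise Estimate}

In this section $(M^n,g,f)$ is a complete gradient expanding Ricci soliton such that, for some constants $A>0$ and $0<b\le1$,
\begin{equation}\label{hyp}
Rc\ge0\qquad\text{and}\qquad |Rc|\le AF^{-b}.
\end{equation}
Since $Rc\ge0$ implies $|Rc|\le R$, Lemma \ref{potential} shows that the hypotheses of Theorem \ref{main} give \eqref{hyp} with $b=1$.

Fix $\rho>F(x_0)$. On $D(\rho)$ we use the cut-off function $\phi$ of \cite{MW17}, and we set
\[
\phi=1-\frac F\rho,\qquad K=\max\Big\{1,\ \max_{D(\rho)}\phi^2|Rm|\Big\}.
\]
The letter $c$ denotes positive constants which may vary from line to line but \emph{depend only on $n$}.

\begin{proposition}\label{key}
Assume \eqref{hyp}. At every point of $D(\rho)$ where $Rm\neq0$,
\[
\phi^2\big(\na F\cdot\na|Rm|+|Rm|\big)\le cAKF^{-b}.
\]
\end{proposition}

We first bound the expression in parentheses by $4|\na^2Rc|$, and then estimate $\na^2Rc$.

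\begin{lemma}\label{radial}
Wherever $Rm\ne0$, we have $\na F\cdot\na|Rm|+|Rm|\le4|\na^2Rc|$.
\end{lemma}

\begin{proof}
Apply $\na_m$ to \eqref{ricci} and contract with $R_{ijkm}$:
\begin{equation}\label{contract}
R_{ijkm}(\na_mR_{ijkl})\na_lF+R_{ijkm}R_{ijkl}\na_m\na_lF=2R_{ijkm}\na_m\na_iR_{jk}.
\end{equation}
The second Bianchi identity $\na_lR_{ijkm}=\na_mR_{ijkl}-\na_kR_{ijml}$, contracted with $R_{ijkm}$, gives
\[
|Rm|\,\na_l|Rm|=2R_{ijkm}\na_mR_{ijkl}.
\]
So the first term of \eqref{contract} equals $\frac12|Rm|\,\na F\cdot\na|Rm|$. The second term is at least $\frac12|Rm|^2$, because $\na^2F\ge\frac12g$. The right side is at most $2|Rm||\na^2Rc|$. Now divide by $\frac12|Rm|$.
\end{proof}

By Lemma \ref{commute}, the derivatives of $Rm$ and $Rc$ satisfy equations of the same form, so we can estimate them together. Put $\sigma=\phi^2/K\le1$ and define smooth functions on $D(\rho)$ by
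\[
u_k=\sigma^k\Big(\sigma^2|\na^kRm|^2+A^{-2}F^{2b}|\na^kRc|^2\Big),\qquad k\ge0.
\]
The definition of $K$ and \eqref{hyp} give $u_0\le2$. For $k\ge1$, the function $u_k$ vanishes on $\{F=\rho\}$.

\begin{lemma}\label{bochner}
For $k=0,1,2$, on the open set $\{F<\rho\}$,
\[
\sigma\Delta_fu_k\ge u_{k+1}-cu_k-c\sum_{i=0}^ku_iu_{k-i}.
\]
\end{lemma}

\begin{proof}
Each of the two summands of $u_k$ has the form $w|S|^2$, where
\[
S=\na^kU,\qquad w=\sigma^kh,\qquad (U,h)=(Rm,\sigma^2)\ \text{ or }\ (Rc,A^{-2}F^{2b}).
\]
By \eqref{hess} and Lemma \ref{potential}, both $|\na F|$ and $|\Delta_fF|$ are at most $F$. Hence $|\na\phi|$ and $|\Delta_f\phi|$ are at most $1$ on $D(\rho)$. As $w$ is a constant multiple of $F^p\phi^q$ with $0\le p\le2$ and $0\le q\le8$, it follows that
\[
\frac{|\na w|^2}{w}+|\Delta_fw|\le\frac{cw}{\phi^2}\le\frac{cw}{\sigma}.
\]
The product rule gives
\[
\Delta_f(w|S|^2)\ge2w|\na S|^2-2w|S||\Delta_fS|-4|\na w||S||\na S|-|\Delta_fw||S|^2.
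\]
We multiply by $\sigma$ and use
\[
4|\na w||S||\na S|\le w|\na S|^2+\frac{4|\na w|^2}{w}|S|^2,\qquad
2\sigma|S||\Delta_fS|\le|S|^2+\sigma^2|\Delta_fS|^2,
\]
to obtain
\begin{equation}\label{summand}
\sigma\Delta_f(w|S|^2)\ge\sigma w|\na S|^2-cw|S|^2-\sigma^2w|\Delta_fS|^2.
\end{equation}
By Lemma \ref{commute} and $\sigma\le1$, the last term satisfies
\begin{align*}
\sigma^2w|\Delta_fS|^2
&\le cw|S|^2+c\sum_{i=0}^k\big(\sigma^{i+2}|\na^iRm|^2\big)\big(\sigma^{k-i}h|\na^{k-i}U|^2\big)\\
&\le cu_k+c\sum_{i=0}^ku_iu_{k-i}.
\end{align*}
Finally, add \eqref{summand} for the two choices of $(U,h)$. The two terms $\sigma w|\na S|^2$ sum to $u_{k+1}$.
\end{proof}

\begin{lemma}\label{bernstein}
We have $u_1\le c$ and $u_2\le c$ on $D(\rho)$.
\end{lemma}

\begin{proof}
Let $k\in\{1,2\}$. Since $u_0\le2$, we may assume by induction that $u_i\le c$ for $i<k$. Lemma \ref{bochner} then provides $c_1=c_1(n)>0$ such that, on $\{F<\rho\}$,
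\[
\sigma\Delta_fu_{k-1}\ge u_k-c_1,\qquad \sigma\Delta_fu_k\ge-c_1u_k-c_1.
\]
Hence $G=u_k+(c_1+1)u_{k-1}$ satisfies
\[
\sigma\Delta_fG\ge u_k-c_1(c_1+2).
\]
Let $z$ be a maximum point of $G$ on the compact set $D(\rho)$. If $F(z)=\rho$, then $u_k(z)=0$. Otherwise $\Delta_fG(z)\le0$, and so $u_k(z)\le c_1(c_1+2)$. In both cases $u_k\le G\le G(z)\le c$ on $D(\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The bound $u_2\le c$ implies $\phi^2|\na^2Rc|\le cAKF^{-b}$. Combine this with Lemma \ref{radial}.
\end{proof}

\section{The Proof of the Main Theorem}

We now apply Proposition \ref{key} at a maximum point. We keep the exponent $b$ of \eqref{hyp} in the notation, although Theorem \ref{main} needs only $b=1$.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $g$ is not flat, and take $\rho$ so large that $\phi^2|Rm|$ does not vanish identically on $D(\rho)$. Let $0\le a\le b$ with $a<1$, and let $y$ be a maximum point of $\phi^2F^a|Rm|$ on $D(\rho)$. Then $\phi(y)>0$ and $Rm(y)\ne0$. Differentiating the logarithm of this function along $\na F$, we find that at $y$
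\[
\frac{\na F\cdot\na|Rm|}{|Rm|}=\frac{2|\na F|^2}{\rho\phi}-a\frac{|\na F|^2}{F}\ge-a.
\]
Proposition \ref{key} therefore yields
\begin{equation}\label{atmax}
(1-a)\,\phi^2F^b|Rm|\le cAK\quad\text{at }y.
\end{equation}

First take $a=0$. If $K>1$, then $\phi^2|Rm|=K$ at $y$, and \eqref{atmax} becomes $F(y)^b\le cA$. Thus $y$ lies in a compact set that does not depend on $\rho$, while $K\le|Rm|(y)$. Consequently $K\le K_0$ for a constant $K_0\ge1$ independent of $\rho$.

Now return to general $a$. Since $F^a\le F^b$, inequality \eqref{atmax} shows that the maximum of $\phi^2F^a|Rm|$ on $D(\rho)$ is at most $cAK_0/(1-a)$. Letting $\rho\to\infty$, we conclude that
\begin{equation}\label{final}
|Rm|\le\frac{cAK_0}{1-a}\,F^{-a}\quad\text{on }M,\qquad\text{whenever } 0\le a\le b,\ a<1.
\end{equation}
With $b=1$ and $a=\alpha/2$, this and Lemma \ref{potential} give \eqref{decay}, with $C$ independent of $\alpha$.

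For the last assertion, set $\alpha_j=2-1/j$ and $r_j=(2j)^{2j}$. Where $r\ge r_j$, inequality \eqref{decay} with $\alpha=2-1/(2j)$ gives
\[
|Rm|\le 2j\,(r+1)^{-1/(2j)}\cdot C(r+1)^{-\alpha_j}\le C(r+1)^{-\alpha_j}.
\]
This proves \eqref{sequences}.
\end{proof}

When the scalar curvature decays more slowly than quadratically, nothing is lost in the exponent.

\begin{theorem}\label{slower}
Let $0<\alpha_0<2$. If a complete gradient expanding Ricci soliton satisfies $Rc\ge0$ and $\limsup_{r\to\infty}R\,r^{\alpha_0}<\infty$, then
\[
\limsup_{r\to\infty}|Rm|\,r^{\alpha_0}<\infty.
\]
\end{theorem}

\begin{proof}
Condition \eqref{hyp} holds with $b=\alpha_0/2<1$, and \eqref{final} was derived from \eqref{hyp} alone. Take $a=b$ in \eqref{final} and apply Lemma \ref{potential}.
\end{proof}

\begin{remark}\label{nosign}
Both theorems remain true if their curvature hypotheses are replaced by $|Rc|=O(r^{-2})$ and $|Rc|=O(r^{-\alpha_0})$, respectively, with no sign condition. Two changes are needed.

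First, add the constant $2\sup_M|R|$ to $F$, so that $F\ge1$, $|\na F|^2\le F$ and $|\Delta_fF|\le F$. The function $F$ is still comparable to $(r+1)^2$, because $\na^2F\ge\frac14g$ outside a compact set. Lemmas \ref{bochner} and \ref{bernstein} are then unchanged.

Second, the second term of \eqref{contract} is now at least $(\frac12-|Rc|)|Rm|^2$, which adds $2|Rc||Rm|$ to the right side in Lemma \ref{radial}. Since $\phi^2|Rc||Rm|\le AKF^{-b}$, Proposition \ref{key} holds as stated, and so does \eqref{final}.
\end{remark}

\end{document}
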